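# Binomial exponential sums: the exponent 5/6

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for a prime $p$, all $a,b\in\mathbb F_p^*$ and all integers $k,l$,
$$\Big|\sum_{x\in\mathbb F_p^*}e_p(ax^k+bx^l)\Big|\le\gcd(k-l,p-1)+\gcd(k,l,p-1)^{1/2}p^{5/6+o(1)}.$$
The previous exponent, due to Cochrane and Pinner, was $89/92$. The main new tool is a two-variable Stepanov argument for subgroups of $\mathbb F_p^*\times\mathbb F_p^*$. We also improve by a power of $p$ each of the three estimates of Garaev, Rudnick and Shparlinski for averages of sparse exponential sums.

## 1. Introduction

Throughout, $p$ is a large prime and $e_p(z)=\exp(2\pi iz/p)$. Constants implied by $O$ and $\ll$ are absolute, and $A\lesssim B$ means $|A|\le Bp^{o(1)}$.

For integers $0\le K<K+H\le p-1$, put $I=\{K+1,\dots,K+H\}$ and
$$S(\mathbf a,\mathbf h)=\sum_{x=1}^{p-1}e_p(a_1h_1^x+a_2h_2^x),$$
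$$U_{\mathbf a}(H,K)=\sum_{\mathbf h\in I^2}S(\mathbf a,\mathbf h),\qquad V_{\mathbf a}(H,K)=\sum_{\mathbf h\in I^2}|S(\mathbf a,\mathbf h)|.$$

### Previous results

Garaev, Rudnick and Shparlinski [GRS, Theorems 1.1–1.3] proved
$$U_{\mathbf a}(H,K)\lesssim H^{7/4}p^{9/8}\qquad(\mathbf a\ne\mathbf 0),\tag{1}$$
$$U_{\mathbf a}(H,K)\lesssim H^{2/3}p^2+H^{3/2}p^{5/4}\qquad(a_1a_2\ne0),\tag{2}$$
$$V_{\mathbf a}(H,0)\lesssim H_\nu^2\big(p^{89/92}+p^{1-3/(13\nu)}\big)\qquad(a_1a_2\ne0).\tag{3}$$
Here $\nu\ge1$ is a fixed integer and $H_\nu=\max(H,p^{1/\nu})$. They describe pointwise bounds as the ultimate goal.

If $g$ is a primitive root and $\mathbf h=(g^k,g^l)$, then $S(\mathbf a,\mathbf h)$ equals the binomial sum
$$T_{k,l}(\mathbf a)=\sum_{x\in\mathbb F_p^*}e_p(a_1x^k+a_2x^l).$$
Bourgain [B] obtained an inexplicit power saving for these sums under very weak conditions on $k,l$. The best explicit bound for arbitrary exponents that I know of is due to Cochrane and Pinner [CP, Theorem 1.3], building on [BCPP]. For $a_1a_2\ne0$ it gives
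$$T_{k,l}(\mathbf a)\ll\gcd(k-l,p-1)+d^{13/46}p^{89/92},\qquad d=\gcd(k,l,p-1).\tag{4}$$
This bound underlies (3) and the later work [BS].

More is known for special exponents. For example, Shparlinski and Voloch [SV] obtain $O(p^{3/4}+l^{1/3}p^{2/3})$ when $k=1<l<p$.

### New results

**Theorem 1.** *Let $a_1,a_2\in\mathbb F_p^*$, let $k,l\in\mathbb Z$, and put $d=\gcd(k,l,p-1)$. Then*
$$|T_{k,l}(\mathbf a)|\le\gcd(k-l,p-1)+O\big(d^{1/2}p^{5/6}(\log p)^{1/3}\big).$$

Thus the saving $3/92$ in (4) becomes $1/6$. The second term is nontrivial for $d\le p^{1/3-\varepsilon}$, compared with $d\le p^{3/26-\varepsilon}$ in (4). The first term cannot be removed, as the example $k=(p+1)/2$, $l=1$, $a_1=-a_2$ shows.

**Theorem 2.** *For every nonzero $\mathbf a\in\mathbb F_p^2$,*
$$V_{\mathbf a}(H,K)\lesssim H^2p^{5/6}+Hp^{4/3}.\tag{5}$$
*If $a_1a_2\ne0$ and $\nu\ge1$ is a fixed integer, then*
$$V_{\mathbf a}(H,0)\lesssim H_\nu^2\big(p^{5/6}+p^{1-2/(3\nu)}\big).\tag{6}$$

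Estimate (6) improves both terms of (3). Estimate (5) improves (1) by a factor of at least $p^{1/24}$ throughout the range $H\ge p^{1/2}$ where (1) is nontrivial, and it does so for the sum of absolute values.

**Theorem 3.** *If $a_1a_2\ne0$, then*
$$U_{\mathbf a}(H,K)\lesssim H^{7/9}p^{17/9}.$$

This improves (2) by a factor of at least $p^{1/90}$ for every $H$, and by $p^{1/12}$ when $H\asymp p$.

### Method

Theorem 1 comes from a bound for the third additive energy of the group $\{(x^k,x^l)\}$ that is optimal up to logarithms. The passage from third energy to exponential sums is due to Shkredov [S], who used it for Gauss and Heilbronn sums.

The new ingredient is Proposition 5, an analogue for $(\mathbb F_p^*)^2$ of the estimate that Heath-Brown and Konyagin [HK] proved by Stepanov's method. We control common factors of translates and derivatives in the manner of zero estimates in transcendence theory [P]. The recent Szemerédi–Trotter theorems [L, MX] concern planes over fields, whereas our problem lives over the ring $\mathbb F_p\times\mathbb F_p$; we do not use them.

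Theorem 3 combines Garaev's amplification [G], as used in [GRS], with a second Stepanov argument.

## 2. Preliminaries

### Energies and quoted results

For finite subsets $Y,Y'$ of an abelian group, let $r_{Y,Y'}(s)$ be the number of solutions of $y-y'=s$ with $y\in Y$ and $y'\in Y'$. Put
$$r_Y=r_{Y,Y},\qquad E_j(Y)=\sum_sr_Y(s)^j,\qquad C_Y(s,s')=\#\{y\in Y:\ y+s,\ y+s'\in Y\}.$$
Counting solutions of $y_1-y_1'=y_2-y_2'=y_3-y_3'$ in two ways gives
$$\sum_sr_{Y,Y'}(s)^3=\sum_{s,s'}C_Y(s,s')C_{Y'}(s,s').\tag{7}$$
In particular, $E_3(Y)=\|C_Y\|_2^2$.

For $h\mid p-1$, let $\mu_h$ be the subgroup of $\mathbb F_p^*$ of order $h$. We use Weil's bound, the divisor bound, and the classical estimate
$$\Big|\sum_{z\in\mu_h}e_p(cz)\Big|\le\sqrt p\qquad(c\ne0).\tag{8}$$
We also quote four results.

* **(A)** If $h\le p^{2/3}$, then $E_3(\mu_h)\ll h^3\log p$. See [HK, SS], or [S, §3].
* **(B)** If $a\ne0$ and $d=\gcd(k,p-1)$, then $\sum_{x\in\mathbb F_p^*}e_p(ax^k)\lesssim d^{1/2}p^{2/3}$. This is [S, Theorem 1] combined with (8).
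* **(C)** If $J\subseteq[1,p-1]$ is an interval of at most $Z$ integers, then $x_1x_2\equiv x_3x_4\pmod p$ has $\lesssim Z^4/p+Z^2$ solutions in $J$ [ACZ, Theorem 1].
* **(D)** If $d\mid p-1$ and $\nu$ is fixed, then $[1,H]$ contains $\lesssim H_\nu d^{-1/\nu}$ $d$-th power residues [GRS, Lemma 3.2].

### Subgroups of $(\mathbb F_p^*)^2$

Let $\Gamma\le(\mathbb F_p^*)^2$ have order $n<p$. Let $d_1,d_2,d_3$ be the orders of its intersections with the lines $x=1$, $y=1$ and $x=y$, respectively.

A vertical line contains at most $d_1$ points of $\Gamma$, and a horizontal line at most $d_2$. The two coordinate projections of $\Gamma$ are $\mu_{n/d_1}$ and $\mu_{n/d_2}$.

By duality, the lattice
$$\Lambda=\{(i,j)\in\mathbb Z^2:\ x^iy^j=1\text{ for all }(x,y)\in\Gamma\}$$
has index $n$ in $\mathbb Z^2$. Moreover,
$$(i,j)\in\Lambda\Rightarrow d_1\mid j,\qquad(i,0)\in\Lambda\Rightarrow\tfrac n{d_1}\mid i,\qquad(0,j)\in\Lambda\Rightarrow\tfrac n{d_2}\mid j.\tag{9}$$

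For a coset $\mathcal O$ of $\Gamma$ in $(\mathbb F_p^*)^2$, put
$$N(\mathcal O)=\#\{(x,y)\in\Gamma:\ (x-1,y-1)\in\mathcal O\}.$$
Sending a solution of $\gamma-\gamma'=s$ to $\gamma/\gamma'$ shows that
$$r_\Gamma(s)=N(s\Gamma)\qquad\text{for }s\in(\mathbb F_p^*)^2.\tag{10}$$

### A form of Bézout's theorem

From now on, auxiliary polynomials have coefficients in $\overline{\mathbb F}_p$.

**Lemma 4.** *Let $\mathcal F$ be a finite set of polynomials in $x,y$, not all zero, of bidegree at most $(m_1,m_2)$. Let $G$ be their greatest common divisor, and let $D_1,D_2\ge1$ be integers. Then at most $2m_1m_2/(D_1D_2)$ points $(x_0,y_0)$ satisfy both $G(x_0,y_0)\ne0$ and*
$$\mathcal F\subset\big((x-x_0)^{D_1},(y-y_0)^{D_2}\big).$$

*Proof.* Since the field is infinite, the span of $\{F/G:F\in\mathcal F\}$ contains two coprime polynomials. In the local ring at each point in question, both lie in an ideal of colength $D_1D_2$. Their intersection multiplicity there is therefore at least $D_1D_2$. Their total intersection number on $\mathbb P^1\times\mathbb P^1$ is at most $2m_1m_2$. ∎

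## 3. Stepanov's method in two variables

**Proposition 5.** *Let $\Gamma\le(\mathbb F_p^*)^2$ have order $n<p$, and suppose that $d_1,d_2\le n^{1/3}$. Let $Q$ be a union of $T\ge1$ cosets of $\Gamma$. Then the set*
$$X=\{(x,y)\in\Gamma:\ x\ne y,\ (x-1,y-1)\in Q\}$$
*has $O((nT)^{2/3})$ elements.*

*Proof.* Put $B=\lceil C(nT)^{1/3}\rceil$, where $C$ is a large absolute constant. We show that $|X|\ll B^2$. This is trivial if $B^2>n$, so we may assume that
$$d_1,d_2<B\le\sqrt n.\tag{11}$$
In particular, $n\ge C^6$ is large.

By Minkowski's theorem, there is a vector $w=(\alpha,q)$, primitive in $\Lambda$, with
$$|\alpha|\le n/B,\qquad0\le q\le B.$$
By (9) and (11), neither $\alpha$ nor $q$ is zero. Hence $q\ge d_1$, again by (9).

**Step 1: the case $|\alpha|q<n/B$.** The points of $X$ associated with one coset in $Q$ satisfy
$$x^\alpha y^q=1,\qquad(x-1)^\alpha(y-1)^q=\kappa$$
for a fixed $\kappa\ne0$. After clearing denominators, these are curves of bidegree $(|\alpha|,q)$.

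Let $(\alpha',q')=(\alpha,q)/\gcd(\alpha,q)$. Each component of the first curve is parametrised by $(ut^{q'},vt^{-\alpha'})$ for some $u,v\ne0$. If it also lies on the second curve, then
$$(ut^{q'}-1)^\alpha(vt^{-\alpha'}-1)^q=\kappa$$
identically. Each bracket has zeros in $\overline{\mathbb F}_p^{\,*}$, and these zeros are simple. This forces $\alpha=-q$ and then $u=v$.

So the only possible common component is $x=y$. Lemma 4 gives $|X|\le2|\alpha|qT\le2nT/B\le2B^2$.

For the rest of the proof we assume that
$$|\alpha|q\ge n/B.\tag{12}$$

**Step 2: a set of exponents.** Put $A_2=\lfloor\sqrt{d_1}\rfloor$ and $A_1=\lfloor n/(5BA_2)\rfloor$. Since $BA_2\le n^{2/3}$, both are positive, and
$$A_2^2\le d_1\le4A_2^2,\qquad\frac n{10B}\le A_1A_2\le\frac n{5B},\qquad4BA_1<p,\qquad4BA_2<p.\tag{13}$$

Some coset of $\Lambda$ meets $[0,BA_1)\times[0,BA_2)$ in a set $\mathcal L$ with
$$|\mathcal L|\ge B^2A_1A_2/n\ge B/10.$$
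Let $\Pi$ be the set of integer points of $[0,A_1)\times[0,A_2)$, and put $\Sigma=\mathcal L+\Pi$.

Since $A_2\le d_1$ and $A_1\le n/d_1$, (9) shows that the sums $\lambda+\pi$, with $\lambda\in\mathcal L$ and $\pi\in\Pi$, are distinct. Thus
$$|\Sigma|\ge n/100.\tag{14}$$
As $\Sigma+\Pi\subset[0,p)^2$, we may regard $\Sigma$ and $\Sigma+\Pi$ as subsets of the plane over $\overline{\mathbb F}_p$. We bound the number of points of $\Sigma$ on a line in that plane.

*A nonvertical line contains at most $2n/B$ points of $\Sigma$.* The second coordinates of the points of $\mathcal L$ are congruent modulo $d_1$. Hence $\Sigma$ occupies at most
$$A_2(1+BA_2/d_1)\le2B\le2n/B$$
rows. This proves the claim for lines that are not horizontal. Each row arises from a single value of $\lambda_2$, so by (9) and (13) its size is at most
$$A_1\Big(1+\frac{BA_1d_1}n\Big)\le A_1\Big(1+\frac{d_1}{5A_2}\Big)\le2A_1A_2\le\frac nB.$$

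*A vertical line contains at most $4q$ points of $\Sigma$.* The points $\lambda\in\mathcal L$ contributing to a given column have $\lambda_1$ in an interval of length $A_1$, and each contributes $A_2$ points.

For these $\lambda$, the integers $q\lambda_1-\alpha\lambda_2$ are congruent modulo $n$, because $\Lambda$ has determinant $n$. They lie in an interval of length $qA_1+|\alpha|BA_2$, so they take at most $2+|\alpha|BA_2/n$ values. Points giving the same value differ by integer multiples of $w$, so each value occurs at most $1+A_1/|\alpha|$ times. The column therefore has at most
$$A_2\Big(2+\frac{|\alpha|BA_2}n\Big)\Big(1+\frac{A_1}{|\alpha|}\Big)=2A_2+\frac{2A_1A_2}{|\alpha|}+\frac{|\alpha|BA_2^2}n+\frac{BA_1A_2^2}n$$
points. By (12) and (13), this is at most $2d_1+2q/5+d_1+d_1/5\le4q$.

**Step 3: a zero estimate.** Put
$$c=10^{-3},\qquad m_1=\lfloor cn/q\rfloor,\qquad m_2=\lfloor cq\rfloor.$$
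Note that $m_1+m_2<p$. We claim that *no nonzero polynomial $f$ of bidegree at most $(m_1,m_2)$ vanishes on $\Sigma+\Pi$.*

Suppose that $f$ does. Then the translates $f(\cdot+\pi)$, for $\pi\in\Pi$, all vanish on $\Sigma$. Let $G$ be their greatest common divisor.

Suppose that $G$ has a nonlinear irreducible factor $g$. Then $g(\cdot-\pi)$ divides $f$ for every $\pi\in\Pi$. These polynomials are pairwise nonproportional. Indeed, if $g(\cdot+v)$ were proportional to $g$ for some nonzero $v\in\mathbb F_p^2$, comparison of top-degree terms would give $g(\cdot+v)=g$. For a zero $z$ of $g$, the polynomial $t\mapsto g(z+tv)$ would then have $p$ roots and degree less than $p$. So $g$ would vanish on a line, which is impossible.

The polynomial $g$ involves both variables, because the field is algebraically closed. Comparing degrees in the second variable gives
$$m_2\ge|\Pi|\ge n/(10B)\ge q/10,$$
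a contradiction.

Thus the zero set of $G$ consists of at most $m_1$ vertical lines and at most $m_2$ other lines. Step 2 and Lemma 4 give
$$|\Sigma|\le4qm_1+\frac{2n}Bm_2+2m_1m_2\le(6c+2c^2)n.$$
This contradicts (14) and proves the claim.

**Step 4: a large space of polynomials.** For $\lambda,\lambda'\in\mathcal L$, write
$$M_{\lambda\lambda'}=x^{\lambda_1}y^{\lambda_2}(x-1)^{\lambda_1'}(y-1)^{\lambda_2'}.$$
Let $W$ be the space of polynomials of the form
$$F=\sum_{\lambda,\lambda'\in\mathcal L}P_{\lambda\lambda'}M_{\lambda\lambda'},\qquad\deg_xP_{\lambda\lambda'}<2A_1,\quad\deg_yP_{\lambda\lambda'}<2A_2.\tag{15}$$
They have bidegree at most $(4BA_1,4BA_2)$. We claim that
$$\dim W\ge c^2nB/40.\tag{16}$$

Put $u=x-1$ and $v=y-1$. Let $W_0$ be the span of the monomials $x^sy^t$ with $(s,t)\in\Sigma+\Pi$. The coefficient of $u^iv^j$ in $x^sy^t$ is $\binom si\binom tj$. For $i\le m_1$ and $j\le m_2$, these expressions form a basis of the polynomials in $s,t$ of bidegree at most $(m_1,m_2)$. By Step 3, no nontrivial combination of them vanishes on $\Sigma+\Pi$. Equivalently, the map
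$$W_0\longrightarrow\overline{\mathbb F}_p[u,v]/(u^{m_1+1},v^{m_2+1})$$
is surjective.

For $0\le i\le m_1/2$ and $0\le j\le m_2/2$, choose $g_{ij}\in W_0$ mapping to $u^iv^j$. Give $u$ weight $1/(m_1+1)$ and $v$ weight $1/(m_2+1)$. Then $u^iv^j$ has weight less than $1$, while every other monomial of $g_{ij}$ has weight at least $1$. So, for $\lambda'\in\mathcal L$, the polynomial $u^{\lambda_1'}v^{\lambda_2'}g_{ij}\in W$ has a unique monomial of least weight, with exponent $\lambda'+(i,j)$.

These exponents are distinct. To see this, let $(i,j)\in\Lambda$ with $|i|\le m_1$ and $|j|\le m_2$. Then $qi-\alpha j$ is a multiple of $n$ of absolute value at most $2cn$, so it is zero. Hence $(i,j)$ is an integer multiple of $w$, and $|j|<q$ forces $(i,j)=0$.

The polynomials constructed are therefore linearly independent. There are at least
$$|\mathcal L|(m_1+1)(m_2+1)/4\ge c^2nB/40$$
of them, which proves (16).

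**Step 5: the auxiliary polynomial.** Let $0\le i<2A_1$ and $0\le j<2A_2$. By Leibniz's rule,
$$(x(x-1))^i(y(y-1))^j\,\partial_x^i\partial_y^j\big(P_{\lambda\lambda'}M_{\lambda\lambda'}\big)=P^{(i,j)}_{\lambda\lambda'}M_{\lambda\lambda'}.$$
Here $P^{(i,j)}_{\lambda\lambda'}$ is a polynomial depending linearly on $P_{\lambda\lambda'}$, of degree less than $4A_1$ in $x$ and less than $4A_2$ in $y$.

Fix $\lambda^0\in\mathcal L$. At a point of $X$ with $(x-1,y-1)\in\theta\Gamma$, the definition of $\Lambda$ gives
$$M_{\lambda\lambda'}=\theta^{\lambda'-\lambda^0}M_{\lambda^0\lambda^0},$$
in multi-index notation. For each of the $T$ cosets $\theta\Gamma\subseteq Q$ and each pair $(i,j)$, impose the polynomial identity
$$\sum_{\lambda,\lambda'}\theta^{\lambda'-\lambda^0}P^{(i,j)}_{\lambda\lambda'}=0.$$
The number of linear conditions on the family $(P_{\lambda\lambda'})$ is at most
$$64T(A_1A_2)^2\le3Tn^2/B^2\le3nB/C^3.$$
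For large $C$, (16) shows that this is less than the rank of the map $(P_{\lambda\lambda'})\mapsto F$ in (15). Hence some solution gives $F\ne0$, and
$$\partial_x^i\partial_y^jF=0\text{ on }X\qquad(i<2A_1,\ j<2A_2).\tag{17}$$

**Step 6: counting zeros.** Let
$$\mathcal F=\{\partial_x^i\partial_y^jF:\ i<A_1,\ j<A_2\},$$
and let $G$ now denote its greatest common divisor. Since $2A_1,2A_2<p$, (17) and Taylor's formula give
$$\mathcal F\subset\big((x-x_0)^{A_1},(y-y_0)^{A_2}\big)\qquad\text{for all }(x_0,y_0)\in X.$$
By Lemma 4, at most $32B^2$ points of $X$ lie off the curve $G=0$.

Let $g$ be an irreducible factor of $G$ involving $x$, and let $m$ be its multiplicity in $F$. Since $\deg_xF<p$, we have $m<p$ and $g\nmid\partial_xg$. Therefore
$$\partial_x^mF\equiv m!\,(\partial_xg)^m\,F/g^m\not\equiv0\pmod g,$$
and so $m\ge A_1$. In the same way, a factor involving $y$ has multiplicity at least $A_2$ in $F$.

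It follows that the curve $G=0$ contains at most $4B$ vertical lines and at most $4B$ horizontal lines. Together they contain at most $4B(d_1+d_2)\le8B^2$ points of $\Gamma$.

Let $G_0$ be the product of the remaining distinct irreducible factors of $G$. Then $G_0^{A_1}$ divides $F$, so $\deg_yG_0\le4BA_2/A_1$. The curve $G_0=0$ contains no vertical line, and $x$ takes $n/d_1$ values on $\Gamma$. By (13), the number of points of $\Gamma$ on this curve is at most
$$\frac n{d_1}\cdot\frac{4BA_2}{A_1}=\frac{4Bn}{A_1A_2}\cdot\frac{A_2^2}{d_1}\le40B^2.$$
Altogether, $|X|\le80B^2$. ∎

## 4. Proof of Theorem 1

**Proposition 6.** *Let $\Gamma\le(\mathbb F_p^*)^2$ have order $n<p$, and suppose that $d_1,d_2,d_3\le p^{2/3}$. Then*
$$E_3(\Gamma)\ll n^3(\log p)^2.$$

This is optimal up to the logarithms, since $r_\Gamma(0)=n$.

*Proof.* First suppose that $d_1>n^{1/3}$. The first projection of $\Gamma$ is $\mu_{n/d_1}$, and $n/d_1\le p^{2/3}$. The fibre $Y_x$ over each of its elements is a coset of $\mu_{d_1}$, and
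$$r_\Gamma(s,t)=\sum_{\substack{x,x'\in\mu_{n/d_1}\\x-x'=s}}r_{Y_x,Y_{x'}}(t).$$
By (7) and Cauchy–Schwarz, $\sum_tr_{Y_x,Y_{x'}}(t)^3\le E_3(\mu_{d_1})$. The triangle inequality in $\ell^3$ and (A) now give
$$E_3(\Gamma)\le E_3(\mu_{n/d_1})E_3(\mu_{d_1})\ll n^3(\log p)^2.$$
The case $d_2>n^{1/3}$ is symmetric.

Now suppose that $d_1,d_2\le n^{1/3}$. The difference $0$ contributes $n^3$ to $E_3(\Gamma)$.

If $\gamma-\gamma'=(0,t)$ with $t\ne0$, there are at most $d_1$ choices for $\gamma/\gamma'$, and each determines the second coordinate of $\gamma'$. Hence $r_\Gamma(0,t)\le d_1d_2$. Also $\sum_tr_\Gamma(0,t)=nd_1$. These differences therefore contribute at most $nd_1^3d_2^2\le n^3$. The same bound holds for the differences $(s,0)$.

By (10), the remaining contribution is $n\sum_{\mathcal O}N(\mathcal O)^3$. Write $N=N'+N''$, where $N'$ counts the points with $x\ne y$ and $N''$ those with $x=y$.

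By Proposition 5, the $j$-th largest value of $N'$ is $O(n^{2/3}j^{-1/3})$. At most $n$ values are nonzero, so
$$\sum_{\mathcal O}N'(\mathcal O)^3\ll n^2\log p.$$

If $(z,z)$ is counted by $N''(\mathcal O)$, then
$$N''(\mathcal O)=\#\{z'\in\mu_{d_3}:\ z'-1\in(z-1)\mu_{d_3}\}=r_{\mu_{d_3}}(z-1).$$
Distinct $\mathcal O$ give distinct cosets $(z-1)\mu_{d_3}$. By (A),
$$\sum_{\mathcal O}N''(\mathcal O)^3\le E_3(\mu_{d_3})/d_3\ll n^2\log p.$$
This completes the proof. ∎

For $\xi\in\mathbb F_p^2$, put $\sigma_\Gamma(\xi)=\sum_{\gamma\in\Gamma}e_p(\xi\cdot\gamma)$. The next lemma is Shkredov's inequality [S] in our setting.

**Lemma 7.** *If $\xi\in(\mathbb F_p^*)^2$, then $|\sigma_\Gamma(\xi)|^6\le p^2E_3(\Gamma)$.*

*Proof.* Consider the square matrix $M=(e_p(u\cdot v))_{u\in\Gamma,\,v\in\xi\Gamma}$. All its row sums equal $\sigma_\Gamma(\xi)$, so its operator norm is at least $|\sigma_\Gamma(\xi)|$. Hence
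$$\begin{aligned}|\sigma_\Gamma(\xi)|^6&\le\operatorname{tr}\big((MM^*)^3\big)\\&=\sum_{\substack{u_1,u_2,u_3\in\Gamma\\v_1,v_2,v_3\in\xi\Gamma}}e_p\big((u_1-u_2)\cdot(v_1-v_3)-(u_3-u_2)\cdot(v_2-v_3)\big)\\&=\sum_{s,s',t,t'\in\mathbb F_p^2}C_\Gamma(s,s')\,C_{\xi\Gamma}(t,t')\,e_p(s\cdot t-s'\cdot t').\end{aligned}$$
By Cauchy–Schwarz and Parseval's identity on $\mathbb F_p^4$, this is at most $p^2\|C_\Gamma\|_2\|C_{\xi\Gamma}\|_2=p^2E_3(\Gamma)$. ∎

*Proof of Theorem 1.* Let $\Gamma=\{(x^k,x^l):x\in\mathbb F_p^*\}$. Then
$$n=(p-1)/d,\qquad T_{k,l}(\mathbf a)=d\,\sigma_\Gamma(\mathbf a),\qquad dd_3=\gcd(k-l,p-1).$$
It therefore suffices to prove that
$$|\sigma_\Gamma(\mathbf a)|\le d_3+O\big(n^{1/2}p^{1/3}(\log p)^{1/3}\big).\tag{18}$$

If $d_1,d_2,d_3\le p^{2/3}$, this follows from Proposition 6 and Lemma 7.

If $d_1>p^{2/3}$, split $\Gamma$ into cosets of $\{1\}\times\mu_{d_1}$. By (8),
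$$|\sigma_\Gamma(\mathbf a)|\le n\sqrt p/d_1\le np^{-1/6}\le n^{1/2}p^{1/3}.$$
The case $d_2>p^{2/3}$ is symmetric.

If $d_3>p^{2/3}$, split $\Gamma$ into cosets of its diagonal subgroup. The coset of $\gamma$ contributes
$$\sum_{z\in\mu_{d_3}}e_p\big((a_1\gamma_1+a_2\gamma_2)z\big).$$
The coefficient of $z$ vanishes for at most one coset. By (8), $|\sigma_\Gamma(\mathbf a)|\le d_3+n\sqrt p/d_3$, and (18) follows again. ∎

## 5. Proof of Theorem 2

For $d\mid p-1$, let $J_d$ be the number of $d$-th power residues in $I$. Products of two such residues take at most $p/d$ values. By Cauchy–Schwarz and (C), we have $J_d^4\lesssim(p/d)(H^4/p+H^2)$. Thus
$$J_d^2\lesssim d^{-1/2}\big(H^2+Hp^{1/2}\big).\tag{19}$$

Suppose that $a_1a_2\ne0$, and write $\mathbf h=(g^k,g^l)$. Both $h_1$ and $h_2$ are $d$-th powers for $d=\gcd(k,l,p-1)$. Moreover,
$$\gcd(k-l,p-1)=\frac{p-1}{\operatorname{ord}(h_1/h_2)},$$
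and
$$\sum_{\mathbf h\in I^2}\frac1{\operatorname{ord}(h_1/h_2)}\le H\sum_{m\mid p-1}\frac{\varphi(m)}m\lesssim H.$$
Theorem 1 and the trivial bound therefore give
$$V_{\mathbf a}(H,K)\lesssim Hp+\max_{d\mid p-1}J_d^2\min\big(p,\ d^{1/2}p^{5/6}\big).\tag{20}$$
Together with (19), this proves (5) when $a_1a_2\ne0$.

If exactly one coordinate of $\mathbf a$ is zero, we use (B). Since $\min(p,d^{1/2}p^{2/3})\le d^{1/4}p^{5/6}$, (19) gives
$$V_{\mathbf a}(H,K)\lesssim H\max_{d\mid p-1}J_d\,d^{1/4}p^{5/6}\lesssim H\big(H^2+Hp^{1/2}\big)^{1/2}p^{5/6}.$$
This also implies (5).

For (6), insert (D) into (20). The function $d^{-2/\nu}\min(p,d^{1/2}p^{5/6})$ of $d\ge1$ attains its maximum at $d=1$ or at $d=p^{1/3}$. Its values there are $p^{5/6}$ and $p^{1-2/(3\nu)}$. Finally, $Hp\le H_\nu^2p^{1-1/\nu}$. ∎

## 6. Proof of Theorem 3

The theorem is trivial for $H<p^{1/2}$, so assume that $H\ge p^{1/2}$. Put
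$$Y=\lfloor p^{1/9}H^{2/9}\rfloor\le p^{1/3}.$$
Let $\mathcal P$ be the set of primes in $(Y,2Y]$ that do not divide $p-1$. Since $Y\gg p^{2/9}$, we have $|\mathcal P|\gg Y/\log p$. In this section $k$ and $l$ range over $\mathcal P$.

### An average energy bound

**Lemma 8.** *Let $n\mid p-1$ and $\Gamma_{k,l}=\{(t^k,t^l):t\in\mu_n\}$. Then*
$$\sum_{k\ne l}E_2(\Gamma_{k,l})^{1/2}\lesssim nY^{5/2}.$$

*Proof.* The group $\Gamma_{k,l}$ has order $n$, so $E_2(\Gamma_{k,l})\le n^3$. We may therefore assume that $n>Y$.

For each power of two $A$ with $1\le A\le Y$, put
$$R_A(k,l)=\#\{(s,i)\in\mathbb Z^2:\ |s|\le4Y/A,\ |i|<A,\ l\mid ns+ki\}.$$
Let $R(k,l)=\sum_A\big(R_A(k,l)+R_A(l,k)\big)$, so that $R(k,l)\ge1$.

Solutions with $ns+ki=0$ have $k\mid s$, so there are $O(1)$ of them for each $k,l,A$. For each $A$ there are $O(Y^2)$ other triples $(k,s,i)$, and each admits $O(\log p)$ primes $l$. Thus
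$$\sum_{k\ne l}R(k,l)\lesssim Y^2.\tag{21}$$

Fix $k\ne l$, and write $R=R(k,l)$ and $\Gamma=\Gamma_{k,l}$. The associated lattice is $\Lambda=\{(i,j):n\mid ki+lj\}$. Let $N$ be the number of $t\in\mu_n$ for which $(t^k-1,t^l-1)$ lies in a given union of $T$ cosets of $\Gamma$. We claim that
$$N\ll R\,(TnY)^{1/2}.\tag{22}$$

Put $A_0=(nY/(5TR^2))^{1/4}$. If $A_0<1$, then (22) follows from $N\le n$.

If $A_0>Y$, then $TY^3<n$. Since $(l,-k)\in\Lambda$, each coset gives an equation $(t^k-1)^l=\kappa(t^l-1)^k$. This is not an identity, as the orders of vanishing at $t=1$ differ. Hence $N\le4TY^2\le4(TnY)^{1/2}$.

In the remaining case, choose a power of two $A\in(A_0/2,A_0]$. Then $1\le A\le Y$ and $A^2\le n$. Some coset of $\Lambda$ meets $[0,n/A)^2$ in a set $\mathcal L$ with $|\mathcal L|\ge n/A^2$. Let $W$ be the space of polynomials
$$F(t)=\sum_{0\le s<Y/A}\ \sum_{\lambda\in\mathcal L}P_{s\lambda}(t^k,t^l)\,t^{ns}(t^k-1)^{\lambda_1}(t^l-1)^{\lambda_2},\tag{23}$$
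where each $P_{s\lambda}$ has degree less than $A$ in each variable. Note that $\deg F\le9nY/A$.

To bound $\dim W$ from below, we make two selections.

* Consider the integers $\lambda_2+j$, with $\lambda\in\mathcal L$ and $0\le j<A$. Two representations of the same integer give $\delta=\lambda-\lambda'\in\Lambda$ with $|\delta_1|<n/A$ and $|\delta_2|<A$. Write $k\delta_1+l\delta_2=-ns$. Then $(s,\delta_2)$ determines $\delta$ and is counted by $R_A(l,k)$. So each integer has at most $R$ representations. Select at least $n/(AR)$ pairs $(\lambda,j)$ with distinct values of $\lambda_2+j$.
* There are at least $Y$ pairs $(s,i)$ with $0\le s<Y/A$ and $0\le i<A$. Each residue of $ns+ki$ modulo $l$ occurs at most $R_A(k,l)\le R$ times. Select exactly $\lceil Y/R\rceil$ pairs with distinct residues. This number is less than $l$.

The resulting polynomials
$$t^{ns+ki}(t^k-1)^{\lambda_1}(t^l-1)^{\lambda_2+j}\in W$$
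are linearly independent. Indeed, take a nontrivial relation, divide by the least power $(t^l-1)^{\lambda_2+j}$ that occurs, and evaluate at the $l$-th roots of unity $\zeta\ne1$ in $\overline{\mathbb F}_p$. Since $\zeta^k\ne1$, reducing exponents modulo $l$ gives a nonzero polynomial that vanishes at all these $\zeta$, has degree less than $l$, and has fewer than $l$ terms. This is impossible, because it must be a scalar multiple of $1+t+\dots+t^{l-1}$. Hence
$$\dim W\ge nY/(AR^2)\ge5TA^3.$$

The operator $D=t(t^k-1)(t^l-1)\,d/dt$ preserves the shape (23). It acts linearly on each $P_{s\lambda}$ and raises each partial degree by at most one. For $0\le m<A$, let $P^{(m)}_{s\lambda}$ be the coefficient polynomials so obtained for $D^mF$.

Fix $\lambda^0\in\mathcal L$. For each of the $T$ cosets $\theta\Gamma$ and each $m<A$, impose the identity
$$\sum_{s,\lambda}\theta^{\lambda-\lambda^0}P^{(m)}_{s\lambda}=0.$$
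These are at most $4TA^3<\dim W$ linear conditions, so some solution gives $F\ne0$.

At each of the $N$ points we have $D^mF=0$ for all $m<A$, while $t(t^k-1)(t^l-1)\ne0$. Since $A<p$, the polynomial $F$ vanishes there to order at least $A$. Thus $N\le9nY/A^2$, which proves (22).

By (22), the $j$-th largest value of $N(\mathcal O)$ is $O(R(nY/j)^{1/2})$. Both coordinate projections of $\Gamma$ are injective, so no nonzero difference has a zero coordinate. By (10),
$$E_2(\Gamma)=n^2+n\sum_{\mathcal O}N(\mathcal O)^2\ll R^2n^2Y\log p.$$
The lemma now follows from (21). ∎

### Correlations of an interval

Define $f=1_I-H/p$ on $\mathbb F_p$. Then $\sum_zf(z)=0$ and $\sum_zf(z)^2\le H$.

**Lemma 9.** *For every $n\mid p-1$,*
$$\sum_{k\ne l}\Big|\sum_{t\in\mu_n}f(t^k)f(t^l)\Big|\lesssim H^{1/2}p^{1/4}Y^{9/4}.$$

*Proof.* Write $f(z)=\sum_{b\in\mathbb F_p^*}c_be_p(bz)$. For $0<|b|<p/2$ we have $|c_b|\le\min(H/p,1/|b|)$. In particular, $\sum_b|c_b|\lesssim1$.

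For $z\in\mathbb F_p^*$, put $\rho(z)=\sum_b|c_bc_{bz}|$. Then
$$\sum_z\rho(z)^2=\sum_{b_1b_2=b_3b_4}|c_{b_1}c_{b_2}c_{b_3}c_{b_4}|=\frac1{p-1}\sum_\chi\Big|\sum_b|c_b|\chi(b)\Big|^4,$$
where $\chi$ runs over the multiplicative characters. Split the range of $b$ dyadically into $O(\log p)$ intervals. For each interval there is $Z\ge p/H$ such that it has $O(Z)$ elements and $|c_b|\le1/Z$ on it. The triangle inequality in $\ell^4$ and (C) give
$$\sum_z\rho(z)^2\lesssim\frac1p+\frac{H^2}{p^2}\ll\frac{H^2}{p^2}.$$

Let $\Gamma=\Gamma_{k,l}$. For a coset $\mathcal O$, put $\omega(\mathcal O)=\sum_{\xi\in\mathcal O}|c_{\xi_1}c_{\xi_2}|$. Then $\sum_{\mathcal O}\omega(\mathcal O)\lesssim1$, and by Cauchy–Schwarz,
$$\sum_{\mathcal O}\omega(\mathcal O)^2=\sum_{t\in\mu_n}\rho(t^k)\rho(t^l)\le\sum_z\rho(z)^2\lesssim\frac{H^2}{p^2}.$$

The function $\sigma_\Gamma$ is constant on cosets, and orthogonality gives $\sum_{\mathcal O}|\sigma_\Gamma(\mathcal O)|^4\le p^2E_2(\Gamma)/n$. By Hölder's inequality,
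$$\begin{aligned}\Big|\sum_{t\in\mu_n}f(t^k)f(t^l)\Big|&\le\sum_{\mathcal O}\omega(\mathcal O)\,|\sigma_\Gamma(\mathcal O)|\\&\le\Big(\sum_{\mathcal O}\omega\Big)^{1/2}\Big(\sum_{\mathcal O}\omega^2\Big)^{1/4}\Big(\sum_{\mathcal O}|\sigma_\Gamma|^4\Big)^{1/4}\\&\lesssim H^{1/2}\big(E_2(\Gamma)/n\big)^{1/4}.\end{aligned}$$
Lemma 8 and Cauchy–Schwarz give $\sum_{k\ne l}E_2(\Gamma_{k,l})^{1/4}\lesssim n^{1/2}Y^{9/4}$. Since $n<p$, the result follows. ∎

### Amplification

Changing the order of summation in $U_{\mathbf a}(H,K)$ and applying Cauchy–Schwarz, we see that it suffices to prove, for $a\ne0$,
$$\sum_{x=1}^{p-1}\Big|\sum_{h\in I}e_p(ah^x)\Big|^2\lesssim H^{7/9}p^{17/9}.\tag{24}$$

Write $1_I=f+H/p$. By (8) and the trivial bound,
$$\Big|\sum_{h\in\mathbb F_p^*}e_p(ah^x)\Big|^2\le\gcd(x,p-1)\,p^{3/2}.$$
Since $\sum_x\gcd(x,p-1)\lesssim p$, the constant $H/p$ contributes $\lesssim H^2p^{1/2}$ to (24). This is at most $H^{7/9}p^{17/9}$.

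For $m\mid p-1$, let $\Omega_m$ be the set of elements of order $m$. By the divisor bound, it remains to estimate each of the sums
$$\mathcal S_m=\sum_{x=1}^{p-1}\Big|\sum_{h\in\Omega_m}f(h)e_p(ah^x)\Big|^2.$$
For $k\in\mathcal P$, the map $z\mapsto z^k$ permutes $\Omega_m$. Averaging over $k$ and applying Cauchy–Schwarz gives
$$\begin{aligned}\mathcal S_m&\le\frac m{|\mathcal P|^2}\sum_{z\in\Omega_m}\sum_{x=1}^{p-1}\Big|\sum_kf(z^k)e_p(az^{kx})\Big|^2\\&=\frac m{|\mathcal P|^2}\sum_{k,l}\Phi(k,l)\sum_{z\in\Omega_m}f(z^k)f(z^l),\end{aligned}$$
where
$$\Phi(k,l)=\sum_{u\in\mathbb F_p^*}e_p\big(au^{k(p-1)/m}-au^{l(p-1)/m}\big).$$

The terms with $k=l$ contribute $\lesssim p^2H/Y$.

For $k\ne l$, Weil's bound gives $|\Phi(k,l)|\le2Yp^{3/2}/m$. By Möbius inversion and the divisor bound, Lemma 9 also holds with $\Omega_m$ in place of $\mu_n$. Therefore
$$\mathcal S_m\lesssim\frac{p^2H}Y+p^{7/4}H^{1/2}Y^{5/4}.$$
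With $Y=\lfloor p^{1/9}H^{2/9}\rfloor$, both terms are $O(H^{7/9}p^{17/9})$. This proves (24), and hence Theorem 3. ∎
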